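\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{\bf A short proof of front recovery for monotone bistable systems around an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a planar traveling front of a monotone bistable reaction-diffusion system that meets a compact obstacle, and give a short self-contained proof of the three theorems of Yan and Sheng on this problem. First, the front generates a unique entire solution, which increases in time to a stationary state. Second, if this state is $\bm1$, the solution returns to the original front with no shift. Third, this happens for star-shaped and for directionally convex obstacles. The recovery follows from a single comparison with barriers whose interfaces never meet the obstacle. The stationary statements follow from sliding one explicit profile. The auxiliary assumptions previously made on the front are not needed.
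\end{abstract}

\section{Introduction}
We consider the reaction-diffusion system
\begin{equation}\label{eq}
\begin{cases}
u_t=D\Delta u+F(u),& t\in\R,\ x\in\Omega=\R^N\setminus K,\\
\p_\nu u=\bm0,& t\in\R,\ x\in\p\Omega,
\end{cases}
\end{equation}
for $u=(u_1,\dots,u_m)$, with $N,m\ge2$. The obstacle $K$ is compact, and $\Omega$ is a smooth domain (in particular connected) with outward unit normal $\nu$.

We write $\bm0=(0,\dots,0)$ and $\bm1=(1,\dots,1)$. For $v,w\in\R^m$, the relations $v\le w$ and $v\ll w$ stand for $v_i\le w_i$ and $v_i<w_i$ for all $i$, and $[\bm0,\bm1]$ is the unit cube. The symbol $|\cdot|$ is the Euclidean norm on $\R^N$ and the maximum norm on $\R^m$. Solutions are always classical and take values in $[\bm0,\bm1]$.

The standing assumptions are those of Yan and Sheng \cite{YS}.
\begin{itemize}
\item[(A1)] $D=\operatorname{diag}(D_1,\dots,D_m)$ with every $D_i>0$.
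\item[(A2)] $F(\bm0)=F(\bm1)=\bm0$, and the eigenvalues of $F'(\bm0)$ and $F'(\bm1)$ have negative real parts.
\item[(A3)] $F'(\bm0)R_0\le-\lambda_0R_0$ and $F'(\bm1)R_1\le-\lambda_1R_1$ for some $R_0,R_1\gg\bm0$ and $\lambda_0,\lambda_1>0$.
\item[(A4)] $F\in C^1([\bm0,\bm1],\R^m)$, and $\p F_i/\p u_j\ge0$ on $[\bm0,\bm1]$ for $i\ne j$.
\end{itemize}
Thus the system is bistable and cooperative, but it may be reducible. As in \cite{YS}, we also suppose that there is a planar traveling front $\Phi(x_1+ct)$ with $c>0$:
\begin{equation}\label{front}
D\Phi''-c\Phi'+F(\Phi)=\bm0,\qquad \Phi'\gg\bm0,\qquad \Phi(-\infty)=\bm0,\quad\Phi(+\infty)=\bm1.
\end{equation}
In \cite{YS} it is further assumed that the front is unique, that $\Phi_i''/\Phi_i'$ is bounded, and that $\Phi_i$ is concave near $+\infty$. We make none of these three assumptions.

The scalar version of \eqref{eq} was solved by Berestycki, Hamel and Matano \cite{BHM}. They constructed the entire solution issuing from a planar front, proved that the front is restored behind the obstacle, and showed that the invasion is complete for some obstacles and incomplete for others. Later work treats the mean speed of general transition fronts \cite{GHS}, V-shaped fronts \cite{GM,YS2} and perforated walls \cite{BHM2}. Sourdis \cite{So} simplified the proof of the scalar Liouville theorem for star-shaped obstacles. Yan and Sheng \cite{YS} extended the results of \cite{BHM} to systems. More recently, Sheng \cite{Sh} proved recovery for scalar equations in periodic media. He first traps the solution between two translates of the front, and then uses an adjoint weight and a dissipation estimate.

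Our aim is a simpler proof of the results of \cite{YS}, which are the following.

\begin{theo}\label{t1}
Problem \eqref{eq} has exactly one entire solution $u$ such that
\begin{equation}\label{past}
\sup_{x\in\Ob}|u(t,x)-\Phi(x_1+ct)|\to0\quad\text{as }t\to-\infty.
\end{equation}
It satisfies $\bm0\ll u\ll\bm1$ and $u_t\gg\bm0$ in $\R\times\Ob$. As $t\to+\infty$, it converges locally uniformly in $\Ob$ to a solution $u_\infty$ of
\begin{equation}\label{stat}
\begin{cases}
D\Delta u_\infty+F(u_\infty)=\bm0\ \text{ in }\Omega,\qquad \p_\nu u_\infty=\bm0\ \text{ on }\p\Omega,\\
\bm0\ll u_\infty\le\bm1\ \text{ in }\Ob,\qquad u_\infty(x)\to\bm1\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
\end{theo}

The propagation is called \emph{complete} if $u_\infty\equiv\bm1$. The central result is that the obstacle then leaves no trace.

\begin{theo}\label{t2}
If the propagation is complete, then $u(t,x)-\Phi(x_1+ct)\to\bm0$ as $t\to+\infty$ uniformly in $x\in\Ob$, and as $|x|\to\infty$ uniformly in $t\in\R$.
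\end{theo}

\begin{rem}
In this case $u-\Phi(x_1+ct)\to\bm0$ as $|t|+|x|\to\infty$. Hence $u$ tends uniformly to $\bm1$ and to $\bm0$ as $x_1+ct\to+\infty$ and $-\infty$, respectively. The geodesic distance from $x$ to $\Gamma_t=\{y\in\Omega:y_1+ct=0\}$ differs from $|x_1+ct|$ by a bounded amount. So $u$ is a transition front in the sense of Berestycki and Hamel \cite{BH}, with interfaces $\Gamma_t$ and global mean speed $c$.
\end{rem}

The last theorem gives obstacles for which the propagation is complete. If $K$ is \emph{star-shaped}, there is a point $x_0$ such that the segment $[x,x_0]$ lies in $K$ for every $x\in\p K$. We call $K$ \emph{directionally convex} with respect to a hyperplane $P$ if every line orthogonal to $P$ meets $K$ in a segment or not at all, and $K\cap P$ is the orthogonal projection of $K$ onto $P$.

\begin{theo}\label{t3}
If $K$ is star-shaped, or directionally convex with respect to a hyperplane, then $\bm1$ is the only solution of \eqref{stat}. In particular, the propagation is complete.
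\end{theo}

The main simplification concerns Theorem \ref{t2}. In \cite{BHM,YS} the front is bent by a Gaussian, whose height is increased until it covers the disturbance. This pushes the interface of the subsolution back across the obstacle. The second crossing then has to be compensated by a piecewise defined amplitude and a long chain of interdependent constants. We instead fix the height so that the interface stays beyond the obstacle, and then \emph{widen} the Gaussian by parabolic scaling. The amplitude is a plain exponential, and no preliminary trapping of the solution for all large times is needed. The same barrier lemma also gives existence.

The second simplification concerns \eqref{stat}. Since $c>0$, a slightly lowered copy of $\Phi$ is a strict stationary subsolution. Sliding it gives both the limit of $u_\infty$ at infinity and Theorem \ref{t3}, with one argument for the two classes of obstacles. This replaces the spreading lemma, the half-line boundary value problem and the two separate Liouville proofs of \cite{YS}.

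Several ingredients are borrowed. The form of the barriers goes back to Fife and McLeod \cite{FM}, and the auxiliary functions $Q$ and $\zeta$ below are those of \cite{YS}. The Gaussian phase, the study of the far field by translation, and the use of sliding come from \cite{BHM}; see \cite{MNT} for related phase barriers in the whole space. Uniqueness and monotonicity were deduced directly from \eqref{past} for scalar equations in \cite{BHM2,MJ}, and Lemma \ref{uniq} carries that idea over to systems. Planar profiles were slid against convex obstacles in the nonlocal problems of \cite{BCHV,Co}. No result of these papers is used in the proofs. We rely only on standard solvability and regularity for the Neumann problem, the positivity of its heat kernel, and Hopf's lemma.

Section \ref{s2} contains the comparison principle and the two families of barriers. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Section \ref{s6} treats the Lotka--Volterra system.

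\section{Preliminaries}\label{s2}
Let $\overline D=\max_iD_i$ and $\underline D=\min_iD_i$, and fix $L>0$ with $K\subset\{|x|<L\}$. Choose $b\in(0,c/\overline D)$ so small that
\[
\eta:=bc<\tfrac12\min(\lambda_0,\lambda_1).
\]
After rescaling $R_0$ and $R_1$, we have $\bm1\le R_1\le R_0$. Fix a smooth nonincreasing function $Q:\R\to\R^m$ equal to $R_0$ on $(-\infty,-1]$ and to $R_1$ on $[1,\infty)$. Fix also a smooth function $\zeta$ on $\Ob$, equal to $1$ outside a compact set, and a constant $\sigma>0$, with
\[
1\le\zeta\le2,\qquad \overline D|\Delta\zeta|\le\eta,\qquad \p_\nu\zeta=\sigma\ \text{ on }\p\Omega.
\]
One may take $\zeta=1+\sigma\tilde\zeta$, where $\tilde\zeta\ge0$ is compactly supported, $\p_\nu\tilde\zeta=1$, and $\sigma$ is small.

To avoid truncating the barriers, we redefine $F$ outside the cube. Take $\Lambda>0$ such that $G(v)=F(v)+\Lambda v$ has an entrywise nonnegative Jacobian on $[\bm0,\bm1]$. Let $\pi:\R^m\to[\bm0,\bm1]$ be the componentwise truncation, and set $F(v)=G(\pi v)-\Lambda v$ on $\R^m$. Then $F$ is globally Lipschitz and $F+\Lambda\,\mathrm{id}$ preserves order. In particular,
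\begin{equation}\label{coop}
v\le w\ \text{ and }\ v_i=w_i\quad\Longrightarrow\quad F_i(v)\le F_i(w).
\end{equation}
By (A3), $G'R_0\le(\Lambda-2\eta)R_0$ at points of the cube near $\bm0$. Also $\bm0\le\pi(v+sR_0)-\pi v\le sR_0$ for $s\ge0$. Integrating $G'$ between these two truncations gives $F(v+sR_0)-F(v)\le-2\eta sR_0$ whenever $v$ and $v+sR_0$ are near $\bm0$. The same holds near $\bm1$ with $R_1$. Hence there are $C\ge1$ and $\delta_0>0$ such that
\begin{equation}\label{diss}
\pm\big(F(v\pm sQ(\xi))-F(v)\big)\le-2\eta sQ(\xi)\quad\text{if }\ |\xi|\ge C,\ \ |v-\Phi(\xi)|\le\delta_0,\ \ 0\le s\le\delta_0.
\end{equation}

Put $\LL[w]=w_t-D\Delta w-F(w)$. A \emph{supersolution} satisfies $\LL[w]\ge\bm0$ in $\Omega$ and $\p_\nu w\ge\bm0$ on $\p\Omega$, and a \emph{subsolution} satisfies the reverse inequalities. We use the usual comparison principle in the following form.

\begin{lem}\label{comp}
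Let $v,w$ be bounded and continuous on $[s,T]\times\Ob$, and of class $C^{1,2}$ for $t>s$. Suppose that $v\le w$ at $t=s$, that $\p_\nu v\le\p_\nu w$ on $\p\Omega$, and that, for each $i$, $\LL_i[v]\le\LL_i[w]$ wherever $v_i>w_i$. Then $v\le w$.
\end{lem}
\begin{proof}
The function $\phi=\sqrt{1+|x|^2}+2\zeta/\sigma\ge1$ tends to infinity with $|x|$, has bounded Laplacian, and satisfies $\p_\nu\phi>0$. Let $\theta=\vp e^{\beta t}\phi$, where $\vp>0$ and $\beta>\overline D\|\Delta\phi\|_\infty+\operatorname{Lip}F$. Suppose that $v-w\ll\theta\bm1$ fails for the first time at $(t,x)$, in the component $i$. The boundary inequality excludes $x\in\p\Omega$. So at this point, by \eqref{coop},
\[
\theta_t-D_i\Delta\theta\le(\p_t-D_i\Delta)(v_i-w_i)\le F_i(w+\theta\bm1)-F_i(w)\le\theta\operatorname{Lip}F.
\]
This contradicts the choice of $\beta$. Now let $\vp\to0$.
\end{proof}

The first estimate in the next lemma is a hypothesis in \cite{YS}, and the second is classical \cite{VVV}. A reader who accepts them may skip the proof.

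\begin{lem}\label{prof}
There are $\kappa,a>0$ such that $|\Phi_i''|\le\kappa\Phi_i'$ and $\Phi_i'(\xi)\le ae^{-b|\xi|}$ on $\R$, for all $i$.
\end{lem}
\begin{proof}
The function $w=\Phi'$ solves $\mathcal Mw:=Dw''-cw'+F'(\Phi)w=\bm0$. Hence $z=w_i'/w_i$ satisfies $D_i(z'+z^2)-cz\le\Lambda$. For large $\kappa$, this gives $z'\le-z^2/2$ wherever $|z|\ge\kappa$. Since $z$ does not blow up in either direction, $|z|\le\kappa$. In particular $w'$ is integrable, so $w$ is bounded.

On $\{|\xi|\ge C\}$ let $Z=(a_0e^{-b|\xi|}+\vp e^{b|\xi|})Q$, where $\vp>0$ and $a_0=e^{bC}\|w\|_\infty$. By \eqref{diss}, $\mathcal MZ\le(\overline Db^2+cb-2\eta)Z\ll\bm0$. Suppose that $\theta=\max_i\sup w_i/Z_i>1$. Then $\theta$ is attained, for some $i$, at a point with $|\xi|>C$. There the $i$th component of $\theta Z-w\ge\bm0$ vanishes, so $(\mathcal M(\theta Z-w))_i\ge0$ by (A4), a contradiction. Thus $w\le Z$, and we let $\vp\to0$.
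\end{proof}

The following lemma supplies the barriers for both $t\to-\infty$ and $t\to+\infty$. It is essential that $M$ does not depend on the size of the phase $h$.

\begin{lem}\label{bar}
There is $M>0$ with the following property. Fix a sign $\pm$. Let $\rho(t)$ and $h(t,y)$ be smooth for $t$ in an interval and $y\in\R$, and put $\xi=x_1+ct\pm h(t,x_2)$. Suppose that
\begin{gather}
0<\rho\le\delta_0/2,\qquad \rho'\ge-\eta\rho,\qquad |h_t|,\,|h_y|,\,|h_{yy}|\le1,\label{b1}\\
h_t-D_i(h_{yy}+\kappa h_y^2)\ge M\rho\quad\text{for all }i,\label{b2}\\
Me^{-b|\xi|}\le\rho\quad\text{on }\p\Omega.\label{b3}
\end{gather}
Then $W^\pm=\Phi(\xi)\pm\rho(t)\zeta(x)Q(\xi)$ is a supersolution for the sign $+$ and a subsolution for the sign $-$.
\end{lem}
\begin{proof}
By \eqref{front}, Lemma \ref{prof} and \eqref{b2},
\[
\pm\LL_i[W^\pm]=(h_t-D_ih_{yy})\Phi_i'\mp D_ih_y^2\Phi_i''+E_i\ge M\rho\,\Phi_i'(\xi)+E_i,
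\]
where
\[
E_i=\rho'\zeta Q_i(\xi)+\rho\,(\p_t-D_i\Delta)\big(\zeta Q_i(\xi)\big)\mp\big(F_i(W^\pm)-F_i(\Phi(\xi))\big).
\]
Where $|\xi|>C$, the vector $Q(\xi)$ is locally constant, and \eqref{diss} gives
\[
E_i\ge\rho\,(-\eta\zeta-D_i\Delta\zeta+2\eta\zeta)\,Q_i\ge0.
\]
Where $|\xi|\le C$, condition \eqref{b1} and the Lipschitz continuity of $F$ give $E_i\ge-M_0\rho$, with $M_0$ independent of $\rho$, $h$ and $M$. So $\pm\LL[W^\pm]\ge\bm0$ once $M\min_i\min_{[-C,C]}\Phi_i'\ge M_0$.

On $\p\Omega$ we have $|\p_\nu\xi|\le2$. Since $Q'$ has compact support, Lemma \ref{prof} yields
\[
\pm\p_\nu W_i^\pm\ge\sigma\rho-2\big(\Phi_i'(\xi)+\delta_0|Q_i'(\xi)|\big)\ge\sigma\rho-M_1e^{-b|\xi|}
\]
with a fixed constant $M_1$. By \eqref{b3}, this is nonnegative once $M\ge M_1/\sigma$.
\end{proof}

Finally we introduce the stationary barrier. For small $\delta>0$, the profile $\Psi=\Phi-\delta Q$ satisfies
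\begin{equation}\label{psi}
D\Psi''+F(\Psi)\ge2\eta\delta\bm1,\qquad\Psi'\gg\bm0,\qquad\Psi(-\infty)\ll\bm0,\qquad\Psi(+\infty)=\bm1-\delta R_1.
\end{equation}
Indeed, $D\Psi''+F(\Psi)=c\Phi'-\delta DQ''+F(\Phi-\delta Q)-F(\Phi)$. This is at least $2\eta\delta Q$ for $|\xi|>C$ by \eqref{diss}, and it equals $c\Phi'+O(\delta)$ on $[-C,C]$. We shall slide $\Psi$ with the help of the next observation.

\begin{lem}\label{touch}
Let $v$ be a stationary solution of \eqref{eq}. Let $V\in C^2(\R^N,\R^m)$ satisfy $D\Delta V+F(V)\gg\bm0$ and $V\le v$ in $\Ob$. If $V_i(\bar x)=v_i(\bar x)$, then $\bar x\in\p\Omega$ and $\p_\nu V_i(\bar x)>0$.
\end{lem}
\begin{proof}
By \eqref{coop}, the continuous function $D_i\Delta(v_i-V_i)=-F_i(v)-D_i\Delta V_i$ is negative at $\bar x$, hence near $\bar x$. So $v_i-V_i\ge0$ has no zero in $\Omega$ near $\bar x$. Therefore $\bar x\in\p\Omega$, and Hopf's lemma gives $\p_\nu(v_i-V_i)(\bar x)<0$.
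\end{proof}

\section{The entire solution emanating from the planar front}\label{s3}
We begin with a lemma that yields uniqueness, monotonicity and the behavior far from the obstacle. For the last purpose we allow $K=\emptyset$ and infinite shifts, with $\Phi$ and $Q$ extended to $\pm\infty$ by their limits.

\begin{lem}\label{uniq}
Let $r\in[-\infty,+\infty]$ and $\xi=x_1+ct+r$. Let $v,w$ be entire solutions of \eqref{eq} such that $v-\Phi(\xi)$ and $w-\Phi(\xi)$ tend to $\bm0$ uniformly in $\Ob$ as $t\to-\infty$. Then $v=w$ and $v_t\ge\bm0$.
\end{lem}
\begin{proof}
Let $\tau>0$ satisfy $c\tau\|\Phi'\|_\infty<\delta_0$, and put $w^\tau(t,x)=w(t+\tau,x)$. The components of $\Phi(\cdot+c\tau)-\Phi$ have a positive lower bound on $[-C,C]$. So there is $T$ such that, for $t\le T$,
\[
|w^\tau-\Phi(\xi)|\le\delta_0\ \text{ and }\ v\le w^\tau+\delta_0\bm1\ \text{ in }\Ob,\qquad v\le w^\tau\ \text{ where }|\xi|\le C,
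\]
and $|\xi|>C$ on $\p\Omega$. For $s<T$, consider
\[
\overline w=w^\tau+\delta_0e^{-\eta(t-s)}Q(\xi)\quad\text{on }[s,T]\times\Ob.
\]
We have $v\le\overline w$ at $t=s$ and wherever $|\xi|\le C$. Where $|\xi|>C$, the vector $Q(\xi)$ is locally constant, so $\LL[\overline w]\ge\bm0$ by \eqref{diss}. For the same reason $\p_\nu\overline w=\bm0$. Lemma \ref{comp} gives $v\le\overline w$.

Letting $s\to-\infty$, we get $v\le w^\tau$ for $t\le T$, and then for all $t$ by comparison. Letting $\tau\to0$ and exchanging $v$ and $w$ gives $v=w$. The inequality $v\le w^\tau$ now shows that $v_t\ge\bm0$.
\end{proof}

\begin{lem}\label{far}
If $u$ is an entire solution satisfying \eqref{past}, then for every $T\in\R$,
\[
\sup_{t\le T}|u(t,x)-\Phi(x_1+ct)|\to0\quad\text{as }|x|\to\infty.
\]
\end{lem}
\begin{proof}
By \eqref{past}, it suffices to consider $t$ in a compact interval. Let $|x^n|\to\infty$. Along a subsequence, $x_1^n\to r\in[-\infty,+\infty]$, and $u(t,x+x^n)$ converges locally uniformly to an entire solution $v$ in $\R^N$. By \eqref{past}, Lemma \ref{uniq} with $K=\emptyset$ applies to $v$ and $\Phi(x_1+ct+r)$, so they coincide. Hence $u(t,x^n)-\Phi(x^n_1+ct)\to\bm0$ locally uniformly in $t$.
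\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Step 1: existence.} Take $\rho=Me^{b(L+1+ct)}$ and $h=M\rho/\eta$, so that $h_t=M\rho$. For $t$ below some $T_0$, conditions \eqref{b1} and \eqref{b2} hold and $h\le1$. Then $-|\xi|\le\xi\le L+1+ct$ on $\p\Omega$, which gives \eqref{b3} for both signs. The barriers of Lemma \ref{bar} satisfy $W^-\le\Phi(x_1+ct)\le W^+$, and $W^+-W^-\to\bm0$ uniformly as $t\to-\infty$.

For large $n$, let $u^n$ solve \eqref{eq} for $t>-n$ with $u^n(-n,x)=\Phi(x_1-cn)$. By comparison, $u^n$ takes values in $[\bm0,\bm1]$, and $W^-\le u^n\le W^+$ for $-n\le t\le T_0$. By parabolic estimates, a subsequence converges to an entire solution $u$, and $u$ satisfies \eqref{past}.

\smallskip
\emph{Step 2: uniqueness and monotonicity.} Lemma \ref{uniq} gives uniqueness and $u_t\ge\bm0$. Since $G$ preserves order, the quotient $z=(u_i(t+\tau,x)-u_i(t,x))/\tau$, with $\tau>0$, satisfies $z_t-D_i\Delta z+\Lambda z\ge0$ and $\p_\nu z=0$. Thus
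\[
z(t,x)\ge e^{-\Lambda(t-s)}\int_\Omega p_i(t-s,x,y)\,z(s,y)\,dy\qquad(s<t,\ x\in\Ob),
\]
where $p_i>0$ is the Neumann heat kernel of $D_i\Delta$. By Fatou's lemma, the same inequality holds for $\p_tu_i$. If $\p_tu_i$ vanished at one point, it would vanish identically at all earlier times, contrary to \eqref{past}. So $u_t\gg\bm0$, and consequently $\bm0\ll u\ll\bm1$.

\smallskip
\emph{Step 3: the limit state.} By monotonicity and parabolic estimates, $u(t,\cdot)$ converges locally uniformly to a stationary solution $u_\infty$ with $\bm0\ll u(0,\cdot)\le u_\infty\le\bm1$. By Lemma \ref{far}, $u_\infty(x)\to\bm1$ as $x_1\to+\infty$. It remains to extend this to $|x|\to\infty$.

Fix a small $\delta>0$, and let $V(x)=\Psi(R-r)$ with $r=\sqrt{1+|x|^2}$. Since $|\nabla r|^2=1-r^{-2}$ and $0\le\Delta r\le N/r$,
\[
|\Delta V-\Psi''(R-r)|\le\frac Nr\big(|\Psi'(R-r)|+|\Psi''(R-r)|\big).
\]
The right side tends to $0$ as $R\to\infty$, uniformly in $r\ge1$, because $\Psi'$ and $\Psi''$ vanish at $\pm\infty$. By \eqref{psi}, we can fix $R$ so large that
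\[
D\Delta V+F(V)\gg\bm0\ \text{ in }\R^N,\qquad V\ll\bm0\ \text{ for }|x|\ge2R,\qquad V(0)\ge\bm1-2\delta R_1.
\]
On the connected set $\{|y|>L+2R\}$, consider the continuous function
\[
\mu(y)=\min_i\min_{|x|\le2R}\big(u_{\infty,i}(x+y)-V_i(x)\big).
\]
It is positive for large $y_1$, since $V\le\bm1-\delta R_1$. It never vanishes: otherwise $V(\cdot-y)$ would touch $u_\infty$ from below at a point of $\Omega$, contrary to Lemma \ref{touch}. So $\mu>0$, and $u_\infty(y)\ge\bm1-2\delta R_1$ for $|y|>L+2R$. As $\delta$ is arbitrarily small, \eqref{stat} follows.
\end{proof}

\section{Large time behavior under complete propagation}\label{s4}
In this section $u$ is the solution of Theorem \ref{t1}, and $u_\infty\equiv\bm1$. We first locate $u$ at one late time, and then apply Lemma \ref{bar} from that time on.

\subsection{Position of the solution at one late time}
Up to a small error, $u$ eventually lies above a planar front that has passed the obstacle by any prescribed distance.

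\begin{lem}\label{late}
For all $\vp,R>0$ there are $T,Y,A^-,A^+>0$ such that $cT-A^-=R$ and
\begin{gather}
\Phi(x_1+cT-A^-)-\vp\bm1\le u(T,x)\le\Phi(x_1+cT+A^+)+\vp\bm1\quad\text{in }\Ob,\label{l1}\\
|u(T,x)-\Phi(x_1+cT)|\le\vp\quad\text{for }|x_2|\ge Y.\label{l2}
\end{gather}
\end{lem}
\begin{proof}
Choose $X$ with $\Phi(R-X)\le\vp\bm1$, and then $t_0$ with $\Phi(ct_0-X)\gg(1-\vp)\bm1$. By Lemma \ref{far}, $u(t_0,\cdot)\ge(1-\vp)\bm1$ on $\Ob\cap\{x_1\ge-X\}$ outside a compact set. This inequality persists in time because $u_t\ge\bm0$. On the compact set it holds eventually, by complete propagation. Fix $T>R/c$ such that $u(T,x)\ge(1-\vp)\bm1$ whenever $x_1\ge-X$. By the choice of $X$, we have $u(T,x)\ge\Phi(x_1+R)-\vp\bm1$ in all of $\Ob$. This is the lower bound in \eqref{l1}, with $A^-=cT-R$.

Lemma \ref{far} at time $T$ gives \eqref{l2}. It also gives $X'$ such that $u(T,x)\le\vp\bm1$ for $x_1\le-X'$. The upper bound in \eqref{l1} holds as soon as $\Phi(cT+A^+-X')\ge(1-\vp)\bm1$.
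\end{proof}

\subsection{Proof of Theorem \ref{t2}}
We need a decaying phase that covers the shift $A^\pm$ on the strip $|x_2|\le Y$. Its height must not depend on $Y$.

\begin{lem}\label{bump}
For all $A,Y>0$ there is a smooth function $g:[0,\infty)\times\R\to(0,A+1]$ such that $g(0,y)\ge A$ for $|y|\le Y$, $\sup_yg(t,y)\to0$ as $t\to\infty$, and
\[
g_t\ge D_i(g_{yy}+\kappa g_y^2)\ \text{ for all }i,\qquad |g_t|,\,|g_y|,\,|g_{yy}|\le\tfrac12.
\]
\end{lem}
\begin{proof}
Let $\gamma=4\overline D(1+\kappa(A+1))$ and $\alpha=2\underline D/\gamma$. For $s\ge1$, put $H(s,z)=(A+1)s^{-\alpha}e^{-z^2/(\gamma s)}$. Then $H_s$, $H_z$ and $H_{zz}$ are bounded, and
\[
\frac{H_s-D_i(H_{zz}+\kappa H_z^2)}{H}=\frac{2D_i-\alpha\gamma}{\gamma s}+\frac{z^2}{\gamma^2s^2}\big(\gamma-4D_i(1+\kappa H)\big)\ge0.
\]
The differential inequality is invariant under parabolic scaling. So $g(t,y)=H(1+k^2t,ky)$ has all the required properties when $k>0$ is small.
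\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $0<\vp\le\delta_0/2$ satisfy $M\vp\le\min(\eta,\frac12)$. Choose $R>0$ with $Me^{-b(R-L-2)}\le\vp$. Take $T,Y,A^\pm$ from Lemma \ref{late}, and let $g^\pm$ be given by Lemma \ref{bump} for $A^\pm$ and $Y$. For $t\ge T$, set
\[
\rho(t)=\vp e^{-\eta(t-T)},\qquad h^\pm(t,y)=g^\pm(t-T,y)+\frac M\eta\big(\vp-\rho(t)\big),\qquad \xi^\pm=x_1+ct\pm h^\pm(t,x_2).
\]
Since $h_t^\pm=g_t^\pm+M\rho$, conditions \eqref{b1} and \eqref{b2} hold. Moreover $0\le h^\pm\le A^\pm+2$, so on $\p\Omega$
\[
\xi^+\ge\xi^-\ge-L+ct-A^--2=R-L-2+c(t-T).
\]
As $\eta=bc$, this gives \eqref{b3}. By Lemma \ref{bar}, $W^\pm=\Phi(\xi^\pm)\pm\rho\zeta Q(\xi^\pm)$ are a supersolution and a subsolution for $t\ge T$.

At $t=T$ we have $\rho\zeta Q\ge\vp\bm1$. Hence $W^-\le u\le W^+$ at that time, by \eqref{l1} where $|x_2|\le Y$ and by \eqref{l2} elsewhere. By Lemma \ref{comp}, these inequalities hold for all $t\ge T$. As $t\to+\infty$, we have $\rho\to0$ and $h^\pm\to M\vp/\eta$ uniformly. Therefore
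\[
\limsup_{t\to+\infty}\ \sup_{x\in\Ob}|u(t,x)-\Phi(x_1+ct)|\le\frac M\eta\,\|\Phi'\|_\infty\,\vp.
\]
Since $M$ and $\eta$ do not depend on $\vp$, the first assertion follows. The second follows from the first and Lemma \ref{far}.
\end{proof}

\section{Geometric conditions for complete propagation}\label{s5}
Both classes of obstacles in Theorem \ref{t3} have the following property. There is an affine subspace $P\ne\R^N$, with orthogonal projection $\Pi$, such that
\begin{equation}\label{geo}
[x,\Pi x]\subset K\quad\text{for every }x\in\p\Omega.
\end{equation}
Here $P$ is a point in the star-shaped case and a hyperplane in the directionally convex case. The proof uses only \eqref{geo}, so it also covers subspaces of intermediate dimension.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $v$ solve \eqref{stat}, and put $d(x)=|x-\Pi x|$. Fix a small $\delta>0$, and a nonempty compact set $S\subset\Ob$ outside which $v\ge\Psi(+\infty)=\bm1-\delta R_1$. The function
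\[
\mu(s)=\min_i\min_{x\in S}\big(v_i(x)-\Psi_i(d(x)+s)\big)
\]
is continuous. It is positive for very negative $s$, because $\Psi(-\infty)\ll\bm0$.

Suppose that $\mu(s)=0$ for some $s$. Then $\Psi(d+s)\le v$ in $\Ob$, with equality in some component $i$ at some point $\bar x$. Choose a unit vector $e$ orthogonal to $P$ with $\bar x-\Pi\bar x=d(\bar x)e$. If $\bar x\in\p\Omega$, we may assume that $e\cdot\nu(\bar x)\le0$. Indeed, when $d(\bar x)=0$ we are free to replace $e$ by $-e$. When $d(\bar x)>0$, property \eqref{geo} shows that $\bar x-\theta e\in K$ for small $\theta>0$, which rules out $e\cdot\nu(\bar x)>0$.

The function $\ell(x)=e\cdot(x-\Pi x)$ is affine with gradient $e$. It satisfies $\ell\le d$, with equality at $\bar x$. Thus $V=\Psi(\ell+s)$ satisfies $V\le v$ and $V_i(\bar x)=v_i(\bar x)$, and $D\Delta V+F(V)\gg\bm0$ by \eqref{psi}. By Lemma \ref{touch}, $\bar x\in\p\Omega$ and
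\[
0<\p_\nu V_i(\bar x)=\Psi_i'(d(\bar x)+s)\;e\cdot\nu(\bar x)\le0,
\]
which is absurd.

Hence $\mu(s)>0$ for all $s$. Letting $s\to+\infty$ gives $v\ge\bm1-\delta R_1$ on $S$, and so on $\Ob$. Letting $\delta\to0$ gives $v\equiv\bm1$.
\end{proof}

\section{Application}\label{s6}
As in \cite{YS}, we illustrate the theorems with the Lotka--Volterra competition system
\[
(v_1)_t=\Delta v_1+v_1(1-v_1-k_1v_2),\qquad (v_2)_t=d\Delta v_2+rv_2(1-v_2-k_2v_1),
\]
with Neumann conditions on $\p\Omega$, where $d,r>0$ and $k_1,k_2>1$. In the variables $u=(v_1,1-v_2)$ it takes the form \eqref{eq}, with
\[
F(u)=\big(u_1(1-k_1-u_1+k_1u_2),\ r(1-u_2)(k_2u_1-u_2)\big).
\]
Conditions (A1), (A2) and (A4) are immediate. Condition (A3) holds with $R_0=(1,2k_2)$ and $R_1=(2k_1,1)$, because
\[
F'(\bm0)R_0=-(k_1-1,\,rk_2),\qquad F'(\bm1)R_1=-(k_1,\,r(k_2-1)).
\]
By Kan-on \cite[Theorem 2.1]{Ka}, problem \eqref{front} has a solution for some $c\in\R$. Whenever $c>0$, Theorems \ref{t1}, \ref{t2} and \ref{t3} apply, and no information on the tails of the profile has to be checked. In particular, if $K$ satisfies \eqref{geo}, the first species displaces the second throughout $\Omega$, and the invasion front regains its original shape and phase.

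\end{document}
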